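\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{xspace}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\etal}{\textit{et~al.}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ball}{\mathsf{Ball}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\wft}{\textsf{WFTMed}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Fault-tolerant $k$-median with arbitrary weights:\\a constant approximation via laminar refinement}
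\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{fault-tolerant $k$-median with arbitrary weights}, where each client pays its own non-negative combination of the distances to its first, second, third, \dots\ nearest open facilities.
To our knowledge, no constant-factor approximation was known even when client $j$ pays only the distance to its $r_j$-th nearest open facility.
We give a deterministic polynomial-time constant-factor approximation for all weights, which also accommodates a knapsack constraint, opening costs and powers of distances.
Under a partition matroid constraint, in contrast, a logarithmic factor is unavoidable unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

A client that must survive the failure of any $r-1$ facilities has to be ready to travel to its $r$-th nearest open facility.
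Charging the client this distance is the usual objective in fault-tolerant $k$-center.
Work on fault-tolerant $k$-median has mostly charged the \emph{sum} of the $r$ smallest distances instead, which has a natural LP relaxation with a constant integrality gap.
We study a median problem that contains both ways of charging a client and lets every client choose its own.

Formally, in weighted fault-tolerant median (\wft), the input has clients $\calC$, facilities $\calF$, a metric $d$ on $\calC\cup\calF$ in which points may be co-located, and an integer $p\geq1$.
Facility $i$ has an opening cost $f_i\geq0$ and a size $w_i\geq0$, and there is a budget $W$.
Client $j$ has \emph{weights} $\lambda_{j,1},\dots,\lambda_{j,r}\geq0$, where $r$ is the largest index at which some client has a positive weight.
A set $F\subseteq\calF$ is \emph{feasible} if $\sum_{i\in F}w_i\leq W$ and $|F|\geq r$.
Writing $d_{(t)}(j,F)$ for the distance from $j$ to its $t$-th nearest facility in $F$, we seek a feasible $F$ that minimizes
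\[
\cost(F)=\sum_{i\in F}f_i+\sum_{j\in\calC}\sum_{t=1}^{r}\lambda_{j,t}\,d_{(t)}(j,F)^p.
\]
The $k$-median version has $p=1$, $f\equiv0$, $w\equiv1$ and $W=k$, and $p=2$ gives the $k$-means version.
If $\lambda_{j,t}=1$ for $t=r_j$ and $\lambda_{j,t}=0$ otherwise, we call the problem \emph{$r_j$-th nearest $k$-median}.

Constant factors are known for three restrictions of \wft.
The first has non-increasing weights.
When client $j$ pays the sum of its $r_j$ smallest distances, Swamy and Shmoys \cite{swamy} give a 4-approximation for equal $r_j$'s, and Hajiaghayi~\etal\cite{hhlls} give a 93-approximation in general, improving a logarithmic factor of Anthony~\etal\cite{anthony}.
Byrka~\etal\cite{bss} extend the latter result to non-increasing weight vectors, and Deng \cite{deng} handles matroid and knapsack constraints for equal $r_j$'s.
The second is $r_j$-th nearest $k$-median with all $r_j$'s equal, for which Kumar and Raichel \cite{kr} give a 12-approximation; the same cost is studied in committee selection \cite{csv}.
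The third has no budget: Hajiaghayi~\etal\cite{hhlls} introduce arbitrary weight vectors and give a constant factor for the facility location version, but their $k$-median algorithm covers only the sum objective.
With a budget and arbitrary weights, or just with unequal $r_j$'s, we know of no earlier constant factor, and the generic approach through random tree embeddings \cite{frt} loses a logarithmic one.
The recent advances on ordinary $k$-median \cite{buhai,cglss,openai} concern the nearest facility only.
Ordered $k$-median \cite{ordered} is a different problem, whose weights are applied to the sorted list of \emph{clients}.

We show that \wft has a deterministic polynomial-time $2^{O(p)}$-approximation (\cref{theorem:main}).
This gives a constant factor for fault-tolerant $k$-median and $k$-means with arbitrary weights, and in particular for $r_j$-th nearest $k$-median.
The constant is very large, and the algorithms above remain far better in the cases that they cover.
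We also show that the knapsack constraint cannot be replaced with a matroid (\cref{theorem:matroid}), although it can for the sum objective of \cite{deng}.

Following Deng \cite{deng}, we use a family of balls and a family of bundles, and our construction resembles Deng's idea for families of facility sets that cross each other: modify them until one is a \emph{refinement} of the other, and let a client that loses its own sets borrow facilities from a neighbor.
In our case, a refinement holds between every two consecutive distance scales.
Several other ingredients are also from earlier work.
Enlarging a ball by the smaller sets that it meets is from \cite{hhlls}, and the bundles follow Yan and Chrobak \cite{yan}.
Filtering clients in order of requirement is the fault-tolerant form of the Hochbaum--Shmoys procedure \cite{hs}, as described in \cite{ccs}.
The round-or-cut scheme \cite{carr} is used as in \cite{ccs,cn}.
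What is new is that we compute \emph{two} solutions and merge them, so that failure probabilities multiply, and that we filter with a confidence threshold which varies with the scale.

\section{Fault-tolerant median with arbitrary weights}\label{section:relaxation}

After scaling, we may assume that all numbers in the input are integers.
We also assume that the $r$ facilities of smallest size form a feasible set, since otherwise there is none.
Let $\opt$ be the optimum and $\ball(j,R)=\{i\in\calF:d(i,j)\leq R\}$.
We write $[r]=\{1,\dots,r\}$, and $f(F)$ and $w(F)$ for the total opening cost and size of $F$.

Put $\rho_s=16^s/32$, and let $L\geq1$ be the least integer for which $\rho_L$ is at least the diameter of the metric.
The \emph{scales} are $0,1,\dots,L$.
Every distance that is at most $27\rho_0$ is zero.
Our relaxation has one variable for each index in $\calN=\calF\cup(\calC\times[r]\times\{0,\dots,L\})$.
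A feasible set $F$ is encoded by $\chi^F\in\{0,1\}^\calN$, where
\[
\chi^F_i=1\iff i\in F,\qquad\qquad \chi^F_{j,t,s}=1\iff|F\cap\ball(j,\rho_s)|<t.
\]
The relaxation is
\begin{alignat*}{1}
\text{min\quad}&\val(x)=\sum_{i\in\calF}f_ix_i+\sum_{j\in\calC}\sum_{t\in[r]}\lambda_{j,t}\sum_{s=0}^{L}\rho_s^p\,x_{j,t,s}\tag{$\operatorname{W-LP}$}\label{lp}\\
\text{s.t.\quad}&x\in\calP:=\operatorname{conv}\{\chi^F:F\text{ is feasible}\}+\R_{\geq0}^\calN.
\end{alignat*}
We have $\chi^F_{j,t,s}=1$ exactly when $\rho_s<d_{(t)}(j,F)$, and the values $\rho_s^p$ grow geometrically with ratio at least 16. Therefore
\begin{equation}\label{equation:val}
\val(\chi^F)\leq2\,\cost(F)\quad\text{for every feasible }F.
\end{equation}

We do not solve \ref{lp}.
Instead, given any rational $x\in\R_{\geq0}^\calN$, we either find a feasible set of cost $2^{O(p)}\val(x)$ or separate $x$ from $\calP$.
Fix such a point $x$ from now until \cref{theorem:main}.

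\subparagraph{Thresholds.}
Let $\gamma=2\cdot16^p$.
For an integer $s\geq1$, let $2^a$ be the largest power of two that divides $\lceil s/2\rceil$, and let $b=s\bmod2\in\{0,1\}$.
The \emph{class} of $s$ is $c=2a+b$.
The class $c=2a+b$ has a period $P_c$, an exponent $e_c$ and a threshold $\theta_c$, given by
\[
P_c=4\cdot2^a,\qquad e_c=(16+8b)\cdot2^a,\qquad\theta_c=\gamma^{-e_c}.
\]
Thus the periods are $4,4,8,8,16,\dots$ and the exponents are $16,24,32,48,64,\dots$.
We write $\theta(s)$ for the threshold of the class of $s$.
For $s\leq L$ the exponent is at most $24L$, so $\theta(s)$ has polynomial encoding length.

\begin{lemma}\label{lemma:classes}
(i) Any $P_c$ consecutive positive integers include one of class $c$.
(ii) $P_c\leq P_{c+1}$ and $P_{c+2}=2P_c\leq e_c$.
(iii) For $c\geq2$, one has $\theta_{c-1}\theta_{c-2}=\gamma^{-P_c}\theta_c$.
\end{lemma}
\begin{proof}
The integers of class $2a+b$ are those congruent to $2^{a+1}-b$ modulo $2^{a+2}$, which gives (i).
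Part (ii) is immediate.
For (iii), the quantity $e_{c-1}+e_{c-2}-e_c$ equals $(12+8-16)2^a$ if $c=2a$, and $(16+12-24)2^a$ if $c=2a+1$.
Both are equal to $P_c$.
\end{proof}

\section{The rounding framework}\label{section:framework}

For intuition, read $x_{j,t,s}$ as the probability that a random solution has fewer than $t$ facilities in $\ball(j,\rho_s)$; the proofs do not assume that such a distribution exists.
Dynamic programming can control the number of open facilities in every set of a laminar family $\calB$.
This takes care of $\ball(j,\rho_s)$ whenever it fits in a set of $\calB$ of comparable radius.
When it does not fit and $x_{j,t,s}\leq\theta(s)$, we will find a set of $\calB$ in an annulus around $j$ from which $j$ can borrow $t$ facilities, except with probability $\theta(s)$.

This alone is too weak, since $\theta(s)$ may be much larger than $x_{j,t,s}$.
We therefore take two independent solutions, and use a family $\calU$ of bundles to merge them into one that behaves like their average.
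If $j$ has two \emph{disjoint} sets to draw on, the average is short of facilities only when one set fails in the first solution and the other fails in the second.
The thresholds are chosen so that the resulting products of probabilities decay faster than the radii grow.

\subsection{Construction of the family \texorpdfstring{$\calB$}{B}}

\cref{algorithm:laminar} builds partitions $\Pi_0,\dots,\Pi_L$ of $\calF$, each a refinement of the next.
At scale $s$, the number $n_s(j)$ is the largest number of facilities that $x$ promises to $j$ within distance $\rho_s$ with failure probability at most $\theta(s)$.
We select well-separated centers, giving priority to large $n_s(j)$.
Each center receives an inner and an outer ball, and both are enlarged so that they cross no block of $\Pi_{s-1}$.

\begin{algorithm}[hbt!]
\caption{\textsc{ALG-Laminar}}\label{algorithm:laminar}
\DontPrintSemicolon
$\Pi_0\leftarrow$ the partition of $\calF$ into maximal sets of co-located facilities;\quad$\calB\leftarrow\Pi_0\cup\{\emptyset\}$\;
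\For{$s=1,\dots,L$}{
\lFor{$j\in\calC$}{$n_s(j)\leftarrow\max\big(\{0\}\cup\{t\in[r]:x_{j,t,s}\leq\theta(s)\}\big)$}
$D_s\leftarrow\emptyset$, and all clients are unmarked\;
\While{some client is unmarked}{
choose an unmarked client $j'$ with the largest $n_s(j')$ and add it to $D_s$\;
\lFor{each unmarked $j$ with $d(j,j')\leq7\rho_s$}{mark $j$ and set $\ctr_s(j)\leftarrow j'$}
$I_s(j')\leftarrow$ the union of the blocks of $\Pi_{s-1}$ that meet $\ball(j',\rho_s)$\;
$O_s(j')\leftarrow$ the union of the blocks of $\Pi_{s-1}$ that meet $\ball(j',3\rho_s)$\;
}
$\Pi_s\leftarrow\Pi_{s-1}$ with the blocks inside $O_s(j')$ merged into one, for each $j'\in D_s$\;
$\calB\leftarrow\calB\cup\{I_s(j'),O_s(j'):j'\in D_s\}$\;
}
\Return $\calB$\;
\end{algorithm}

\begin{lemma}\label{lemma:laminar}
Every block of $\Pi_s$ has diameter at most $7\rho_s$.
For $s\geq1$, the sets $O_s(j')$, $j'\in D_s$, are pairwise disjoint.
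The family $\calB$ is laminar.
\end{lemma}
\begin{proof}
We use induction on $s$; blocks of $\Pi_0$ have diameter zero.
Let $s\geq1$, so that blocks of $\Pi_{s-1}$ have diameter at most $7\rho_{s-1}=\frac7{16}\rho_s$.
If one of them met both $\ball(j',3\rho_s)$ and $\ball(j'',3\rho_s)$ for distinct $j',j''\in D_s$, then $d(j',j'')\leq(6+\frac7{16})\rho_s$.
But distinct centers are more than $7\rho_s$ apart, so the outer sets are disjoint.
Moreover,
\begin{equation}\label{equation:radii}
I_s(j')\subseteq\ball\big(j',\tfrac{23}{16}\rho_s\big),\qquad O_s(j')\subseteq\ball\big(j',\tfrac{55}{16}\rho_s\big),
\end{equation}
so each new block has diameter at most $\frac{110}{16}\rho_s\leq7\rho_s$.

Let $\Pi_s'$ be obtained from $\Pi_{s-1}$ by merging the blocks inside each $I_s(j')$.
Since $I_s(j')\subseteq O_s(j')$, each partition in the sequence $\Pi_0,\Pi_1',\Pi_1,\Pi_2',\dots,\Pi_L$ refines the next.
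Every non-empty member of $\calB$ is a block of one of them, so $\calB$ is laminar.
\end{proof}

We now give each client $j$ one set $G_s(j)\in\calB$ per scale.
At scale 0, we call every client \emph{covered} and let $G_0(j)=\ball(j,\rho_0)$, which is empty or a block of $\Pi_0$.
At a scale $s\geq1$, let $j'=\ctr_s(j)$.
If $d(j,j')\leq2\rho_s$, then $j$ is \emph{covered} at $s$ and $G_s(j)=O_s(j')$.
Otherwise $j$ is \emph{remote} at $s$ and $G_s(j)=I_s(j')$.

\begin{lemma}\label{lemma:annulus}
For every client $j$ and scale $s$, one has $G_s(j)\subseteq\ball(j,9\rho_s)$.
If $j$ is covered at $s$, then $\ball(j,\rho_s)\subseteq G_s(j)$.
If $j$ is remote at $s$, then $G_s(j)$ is disjoint from $G_u(j)$ for all $u<s$.
\end{lemma}
\begin{proof}
The case $s=0$ is trivial, so let $s\geq1$ and $j'=\ctr_s(j)$. We use \eqref{equation:radii}.
If $j$ is covered, then $\ball(j,\rho_s)\subseteq\ball(j',3\rho_s)\subseteq O_s(j')\subseteq\ball(j,(2+\frac{55}{16})\rho_s)$.
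If $j$ is remote, then $2\rho_s<d(j,j')\leq7\rho_s$, so every $i\in I_s(j')$ satisfies
\[
9\rho_{s-1}=\big(2-\tfrac{23}{16}\big)\rho_s<d(i,j)\leq\big(7+\tfrac{23}{16}\big)\rho_s\leq9\rho_s.
\]
This proves the first two assertions.
The third follows because $G_u(j)\subseteq\ball(j,9\rho_{s-1})$ for $u<s$.
\end{proof}

Next we translate the variables of \ref{lp} into conditions on $\calB$.
A triple $\tau=(j,t,s)$ is a \emph{test} if $j$ is covered at $s$, or if $j$ is remote at $s$ and $x_{j,t,s}\leq\theta(s)$.
Let $\calT$ be the set of tests.
Each test has a \emph{quota} $q_\tau$ and a \emph{witness} $\sigma(\tau)\in\calN$:
\begin{itemize}
\item if $j$ is covered at $s$, then $q_\tau=t$ and $\sigma(\tau)=(j,t,s)$;
\item if $j$ is remote at $s$ and $j'=\ctr_s(j)$, then $q_\tau=n_s(j')$ and $\sigma(\tau)=(j',q_\tau,s)$.
\end{itemize}
In the second case, $j$ was unmarked when $j'$ was chosen, so $q_\tau\geq n_s(j)\geq t$.

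A feasible set $F$ \emph{fails} the test $\tau=(j,t,s)$ if $|F\cap G_s(j)|<q_\tau$.
Define $\xi^F\in\{0,1\}^{\calF\cup\calT}$ by letting $\xi^F_\tau=1$ if and only if $F$ fails $\tau$, and $\xi^F_i=\chi^F_i$ for $i\in\calF$.
Put $\sigma(i)=i$ for $i\in\calF$, and define $\bar x\in\R_{\geq0}^{\calF\cup\calT}$ by $\bar x_\nu=x_{\sigma(\nu)}$.

\begin{lemma}\label{lemma:tests}
Let $F$ be feasible and $\tau=(j,t,s)\in\calT$.
(i) If $\xi^F_\tau=0$, then $|F\cap G_s(j)|\geq t$.
(ii) $\xi^F_\tau\leq\chi^F_{\sigma(\tau)}$.
(iii) $\bar x_\tau=x_{j,t,s}$ if $j$ is covered at $s$, and $\bar x_\tau\leq\theta(s)$ if $j$ is remote at $s$.
\end{lemma}
\begin{proof}
Part (i) holds because $q_\tau\geq t$.
For (ii), write $\sigma(\tau)=(j'',q_\tau,s)$.
Then $\ball(j'',\rho_s)\subseteq G_s(j)$, by \cref{lemma:annulus} in the covered case and by the definition of $I_s$ in the remote case.
Hence $\chi^F_{\sigma(\tau)}=0$ implies $\xi^F_\tau=0$.
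Part (iii) follows from the definitions of $\sigma$ and $n_s$.
\end{proof}

\subsection{Construction of the family \texorpdfstring{$\calU$}{U}}

We explain how to merge two feasible sets $F_1$ and $F_2$; they will be chosen in \cref{section:auxiliary}.
Let $\calF'$ be their disjoint union, in which a facility of $F_1\cap F_2$ has two co-located copies.
For $j\in\calC$ and $t\in[r]$, let $R_{j,t}$ be the least radius such that the set $N_{j,t}$ of copies within distance $R_{j,t}$ of $j$ has at least $2t$ elements.
It exists because $|\calF'|\geq2r$.
\cref{algorithm:bundle} builds a family $\calU$ of disjoint pairs of copies, called \emph{bundles}, and opens one copy from each of them.

\begin{algorithm}[hbt!]
\caption{\textsc{ALG-Merge}}\label{algorithm:bundle}
\DontPrintSemicolon
$\calU\leftarrow\emptyset$\;
\For{$(j,t)\in\calC\times[r]$ in non-decreasing order of $R_{j,t}$}{
\While{fewer than $t$ bundles meet $N_{j,t}$}{
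choose two copies in $N_{j,t}$ that lie in no bundle, and add this pair to $\calU$\;
}
}
color $\calF'$ with two colors so that every bundle, and every pair of copies of one facility, receives both colors\;
\Return the set $\hat F$ of facilities in the color class of smaller total size\;
\end{algorithm}

\begin{lemma}\label{lemma:merge}
\cref{algorithm:bundle} runs in polynomial time and returns a feasible set $\hat F$.
It satisfies $f(\hat F)\leq f(F_1)+f(F_2)$, and $d_{(t)}(j,\hat F)\leq3R_{j,t}$ for all $j\in\calC$ and $t\in[r]$.
\end{lemma}
\begin{proof}
If at most $t-1$ bundles meet $N_{j,t}$, at least $2t-2(t-1)=2$ of its copies lie in no bundle, so the inner loop can proceed.
When the turn of $(j,t)$ ends, at least $t$ bundles meet $N_{j,t}$.
Each of them was created by a pair whose radius is at most $R_{j,t}$, so it has diameter at most $2R_{j,t}$.
Both of its copies are therefore within distance $3R_{j,t}$ of $j$.

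The bundles form a matching on $\calF'$, and so do the pairs of copies of one facility.
A union of two matchings is bipartite, so the coloring exists and is easy to find.
Each color class has at most one copy of each facility and exactly one copy from each bundle.
Hence $\hat F$ has $t$ distinct facilities within distance $3R_{j,t}$ of $j$, and taking $t=r$ shows $|\hat F|\geq r$.
The two classes have total size $w(F_1)+w(F_2)\leq2W$, so $w(\hat F)\leq W$.
Finally, $\hat F\subseteq F_1\cup F_2$ gives the bound on $f(\hat F)$.
\end{proof}

\subsection{The auxiliary problem and rounding}\label{section:auxiliary}

We need an objective for the pair $(F_1,F_2)$ that bounds the cost of $\hat F$ and depends only on $\xi^{F_1}$ and $\xi^{F_2}$.
Fix a triple $(j,t,s)$, and abbreviate the coordinate $(j,t,u)$ of a vector $\xi\in\R^{\calF\cup\calT}$ as $\xi_u$.
A \emph{certificate} for $(j,t,s)$ is any of the following functions of two such vectors $\xi,\xi'$:
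\begin{itemize}
\item the \emph{trivial} certificate, which is the constant 1;
\item a \emph{single} certificate $\xi_u+\xi'_u$, where $u\leq s$ and $(j,t,u)\in\calT$;
\item a \emph{paired} certificate $\xi_u\xi'_v+\xi_v\xi'_u$, where $u<v\leq s$, both $(j,t,u)$ and $(j,t,v)$ are in $\calT$, and $j$ is remote at $v$.
\end{itemize}

\begin{lemma}\label{lemma:sound}
If a certificate for $(j,t,s)$ vanishes at $(\xi^{F_1},\xi^{F_2})$, then $R_{j,t}\leq9\rho_s$.
\end{lemma}
\begin{proof}
We use \cref{lemma:tests}(i), and recall from \cref{lemma:annulus} that $G_u(j)\subseteq\ball(j,9\rho_s)$ for $u\leq s$.
If a single certificate vanishes, each of $F_1$ and $F_2$ has at least $t$ facilities in $G_u(j)$.
If a paired certificate vanishes, then at least one of $F_1\cap G_u(j)$ and $F_2\cap G_v(j)$ has $t$ or more elements, and so does at least one of $F_1\cap G_v(j)$ and $F_2\cap G_u(j)$.
Since $G_u(j)\cap G_v(j)=\emptyset$ by \cref{lemma:annulus}, these four sets are pairwise disjoint as sets of copies.
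In both cases, $\calF'$ has at least $2t$ copies within distance $9\rho_s$ of $j$.
\end{proof}

Among the $O(L^2)$ certificates for $(j,t,s)$, let $g_{j,t,s}$ be one with the least value at $(\bar x,\bar x)$.
Our auxiliary objective is
\begin{equation}\tag{$\operatorname{W-AUX}$}\label{aux}
\Psi(\xi,\xi')=\sum_{i\in\calF}f_i(\xi_i+\xi'_i)+\sum_{j\in\calC}\sum_{t\in[r]}\lambda_{j,t}\sum_{s=0}^{L}\rho_s^p\,g_{j,t,s}(\xi,\xi').
\end{equation}
When one argument is fixed to a non-negative vector, $\Psi$ is an affine function of the other with non-negative coefficients.
Such functions can be approximately minimized because $\calB$ is laminar.

\begin{lemma}\label{lemma:dp}
Let $\Phi(\xi)=\phi_0+\sum_{\nu\in\calF\cup\calT}\phi_\nu\xi_\nu$ have non-negative rational coefficients.
In polynomial time, one can find a feasible set $F$ such that $\Phi(\xi^F)\leq2\Phi(\xi^{F'})$ for every feasible $F'$.
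\end{lemma}
\begin{proof}
Let $\calB^+$ consist of the non-empty members of $\calB$, all singletons, and $\calF$ itself.
This family forms a rooted tree under inclusion; let $M=|\calB^+|$.
Group the terms of $\Phi$ by the set to which they refer, and move those that refer to $\emptyset$ into $\phi_0$.
This gives $\Phi(\xi^F)=\phi_0+\sum_{G\in\calB^+}h_G(|F\cap G|)$ for explicit functions $h_G\geq0$.

Let $F^\circ$ be a feasible minimizer, and guess $h^\circ=\max_Gh_G(|F^\circ\cap G|)$ among the polynomially many values of the functions $h_G$.
Forbid every count $q$ at $G$ with $h_G(q)>h^\circ$.
Give every other count the integer value $\lfloor Mh_G(q)/h^\circ\rfloor$, or 0 if $h^\circ=0$.
For each $G\in\calB^+$, each $q\leq|G|$ and each integer $v\leq M^2$, compute the least size of a $q$-element subset of $G$ that uses no forbidden count in the subtree of $G$ and has total integer value $v$ there.
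These tables are filled bottom-up, by combining the children of $G$ one at a time and then adding the term of $G$.

At the root, take an entry with $q\geq r$ and size at most $W$ whose value $v$ is least, and let $F$ attain it.
Then $v$ is at most the integer value of $F^\circ$, and rounding loses at most $h^\circ/M$ per term.
Thus $\Phi(\xi^F)\leq\Phi(\xi^{F^\circ})+h^\circ\leq2\Phi(\xi^{F^\circ})$.
We return the best set over all guesses.
\end{proof}

\cref{algorithm:round} replaces the two arguments of $\Psi(\bar x,\bar x)$ with integral solutions, one at a time, as in the method of conditional expectations.
If either step more than doubles the objective, then $x$ lies outside $\calP$.

\begin{algorithm}[hbt!]
\caption{\textsc{ALG-Round-or-Cut}}\label{algorithm:round}
\DontPrintSemicolon
run \cref{algorithm:laminar} on $x$, and compute $\calT$, $\bar x$ and $\Psi$\;
\For{$m=1,2$}{
let $\Phi(\xi)=\Psi(\xi,\bar x)$ if $m=1$, and $\Phi(\xi)=\Psi(\xi^{F_1},\xi)$ if $m=2$\;
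$F_m\leftarrow$ the output of \cref{lemma:dp} for $\Phi(\xi)=\phi_0+\sum_\nu\phi_\nu\xi_\nu$\;
\lIf{$\Phi(\xi^{F_m})>2\Phi(\bar x)$}{\Return the vector $\pi\in\R^\calN$ with $\pi_\mu=\sum_{\nu:\sigma(\nu)=\mu}\phi_\nu$}
}
\Return the output $\hat F$ of \cref{algorithm:bundle} on $F_1,F_2$\;
\end{algorithm}

\subsection{Analysis}

We begin with the two possible outcomes of \cref{algorithm:round}.

\begin{lemma}\label{lemma:cut}
If \cref{algorithm:round} returns a vector $\pi$, then $\pi\cdot x<\pi\cdot x'$ for every $x'\in\calP$.
\end{lemma}
\begin{proof}
For every feasible $F$, \cref{lemma:tests}(ii) and \cref{lemma:dp} give
\[
\phi_0+\pi\cdot\chi^F\geq\Phi(\xi^F)\geq\tfrac12\Phi(\xi^{F_m})>\Phi(\bar x)=\phi_0+\pi\cdot x.
\]
Since $\pi\geq0$, the inequality extends to all of $\calP$.
\end{proof}

\begin{lemma}\label{lemma:round}
If \cref{algorithm:round} returns a set $\hat F$, then $\hat F$ is feasible and $\cost(\hat F)\leq4\cdot432^p\,\Psi(\bar x,\bar x)$.
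\end{lemma}
\begin{proof}
Feasibility follows from \cref{lemma:merge}.
Fix $j$ and $t$, and let $g_s=g_{j,t,s}(\xi^{F_1},\xi^{F_2})$, which is a non-negative integer.
We claim that $d_{(t)}(j,\hat F)^p\leq432^p\sum_s\rho_s^p\,g_s$.
If no $g_s$ is zero, this holds because $d_{(t)}(j,\hat F)\leq\rho_L$.
Otherwise let $s$ be the least scale with $g_s=0$.
By \cref{lemma:merge} and \cref{lemma:sound}, $d_{(t)}(j,\hat F)\leq27\rho_s$.
If $s=0$, this distance is zero.
If $s\geq1$, it is at most $432\rho_{s-1}$, and $g_{s-1}\geq1$.
This proves the claim.

Summing with the weights $\lambda_{j,t}$ and adding the opening costs gives $\cost(\hat F)\leq432^p\,\Psi(\xi^{F_1},\xi^{F_2})$.
Since no vector was returned, $\Psi(\xi^{F_1},\xi^{F_2})\leq2\Psi(\xi^{F_1},\bar x)\leq4\Psi(\bar x,\bar x)$.
\end{proof}

It remains to compare $\Psi(\bar x,\bar x)$ with $\val(x)$.
The next lemma is the main step.
It charges the certificate at scale $s$ to variables of the same client at earlier scales, with a discount that is exponential in the delay.

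\begin{lemma}\label{lemma:decay}
For every triple $(j,t,s)$, one has $g_{j,t,s}(\bar x,\bar x)\leq\gamma^{27}\sum_{v=0}^{s}\gamma^{v-s}\,x_{j,t,v}$.
\end{lemma}
\begin{proof}
Write $x_v=x_{j,t,v}$.
It suffices to exhibit a scale $v\leq s$ and a certificate whose value at $(\bar x,\bar x)$ is at most $\gamma^{27}\gamma^{v-s}x_v$.
We evaluate certificates using \cref{lemma:tests}(iii).

Let $u$ be the largest scale at most $s$ at which $j$ is covered; it exists because $j$ is covered at scale 0.
Put $\ell=s-u$.
If $\ell\leq3$, the single certificate on $u$ has value $2x_u\leq\gamma^{27}\gamma^{u-s}x_u$, and we are done.

Assume $\ell\geq4$, and let $c^\ast$ be the largest class with $P_{c^\ast}\leq\ell$.
By \cref{lemma:classes}(ii), $\ell<P_{c^\ast+2}\leq e_{c^\ast}$.
For each $c\leq c^\ast$ we have $P_c\leq\ell$, so \cref{lemma:classes}(i) provides a scale $s_c$ of class $c$ with
\[
u\leq s-P_c<s_c\leq s.
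\]
The scales $s_c$ are distinct because their classes are.
The client $j$ is remote at all of them, by the choice of $u$.
Hence $(j,t,s_c)$ is a test if and only if $x_{s_c}\leq\theta_c$.
There are two cases.

Suppose first that $x_{s_c}\leq\theta_c$ for all $c\leq c^\ast$.
Then the paired certificate on $u$ and $s_{c^\ast}$ is available, and its value is at most
\[
2x_u\theta_{c^\ast}\leq2\gamma^{-\ell}x_u=2\gamma^{u-s}x_u.
\]

Otherwise, let $c$ be the least class with $x_{s_c}>\theta_c$.
If $c\leq1$, then $\theta_c\geq\gamma^{-24}$ and $s-s_c\leq3$, so the trivial certificate has value
\[
1<\gamma^{24}x_{s_c}\leq\gamma^{27}\gamma^{s_c-s}x_{s_c}.
\]
If $c\geq2$, then $(j,t,s_{c-1})$ and $(j,t,s_{c-2})$ are tests by the minimality of $c$.
By \cref{lemma:classes}(iii) and $s-s_c<P_c$, the paired certificate on these two scales has value at most
\[
2\theta_{c-1}\theta_{c-2}=2\gamma^{-P_c}\theta_c\leq2\gamma^{s_c-s}x_{s_c}.
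\]
This covers all cases.
\end{proof}

\begin{lemma}\label{lemma:objective}
One has $\Psi(\bar x,\bar x)\leq2\gamma^{27}\val(x)$.
\end{lemma}
\begin{proof}
Since $\gamma=2\cdot16^p$, we have $\rho_s^p\gamma^{v-s}=2^{v-s}\rho_v^p$.
For every $j$ and $t$, \cref{lemma:decay} then gives
\[
\sum_{s=0}^{L}\rho_s^p\,g_{j,t,s}(\bar x,\bar x)\leq\gamma^{27}\sum_{v=0}^{L}\rho_v^p\,x_{j,t,v}\sum_{s\geq v}2^{v-s}\leq2\gamma^{27}\sum_{v=0}^{L}\rho_v^p\,x_{j,t,v}.
\]
The opening costs contribute $2\sum_if_ix_i$ to \ref{aux}, and the lemma follows.
\end{proof}

We use the central-cut ellipsoid method \cite[Theorem 3.2.1]{gls} in the following form.
Let $K\subseteq[0,2]^N$ be closed and convex, and let $\varepsilon\in(0,1]$ be rational.
The method queries rational points, and expects each query to be answered with a hyperplane that separates the point from $K$.
If every query is answered in this way, the method ends with an ellipsoid of volume less than $\varepsilon$ that contains $K$.
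It runs in oracle-polynomial time in $N$ and the encoding length of $\varepsilon$.

\begin{theorem}\label{theorem:main}
There is a deterministic $2^{150p}$-approximation for \emph{\wft} whose running time is polynomial in the input size and $p$.
\end{theorem}
\begin{proof}
Let $\alpha=8\cdot432^p\gamma^{27}$.
By \cref{lemma:cut}, \cref{lemma:round} and \cref{lemma:objective}, \cref{algorithm:round} either separates $x$ from $\calP$ or returns a feasible set of cost at most $\alpha\cdot\val(x)$.
It takes polynomial time, since $L$ is polynomial in the input size.

For a rational $B>0$, let $K_B=\{x\in\calP\cap[0,2]^\calN:\val(x)\leq B\}$ and $\delta=\min\{1,B/(2\val(\mathbf1))\}$, where $\mathbf 1$ is the all-ones vector.
Run the ellipsoid method on $K_B$ with $\varepsilon=\delta^{|\calN|}$.
If a query $x$ violates $x\in[0,2]^\calN$ or $\val(x)\leq B$, answer with the violated inequality.
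Otherwise call \cref{algorithm:round}.
If it returns a vector, answer with that vector.
If it returns a set, which has cost at most $\alpha B$, stop and record the set.

Suppose $B\geq4\,\opt$, and let $F^\ast$ be optimal.
By \eqref{equation:val}, $K_B$ contains the cube $\chi^{F^\ast}+[0,\delta]^\calN$, whose volume is $\varepsilon$.
The method therefore cannot have all of its queries answered, and a set is recorded.

Let $U\geq1$ be an upper bound on $\opt$, for example one plus the cost of the $r$ smallest facilities.
We try every power of two $B$ in $[1/(4\alpha),8U]$ and output the cheapest recorded set.
If $\opt=0$, the smallest $B$ yields a set of cost less than 1, and this cost is 0 because it is an integer.
If $\opt\geq1$, some $B$ lies in $[4\,\opt,8\,\opt)$, and the cost is at most $8\alpha\cdot\opt$.
Finally, $8\alpha\leq2^6\cdot2^{9p}\cdot2^{27(4p+1)}=2^{117p+33}\leq2^{150p}$.
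\end{proof}

\begin{remark}
Without opening costs, taking $p$-th roots shows that the weighted $\ell_p$-norm of the distances is approximated within a constant that does not depend on $p$.
The budget constraint enters the proof in two places only: the dynamic program of \cref{lemma:dp}, and the choice of a color class in \cref{lemma:merge}.
The next section shows that the theorem does not extend to matroids.
\end{remark}

\section{Matroid constraints}\label{section:matroid}

Consider the variant of \wft in which the condition $w(F)\leq W$ is replaced by independence in a matroid on $\calF$.
If every client pays the sum of its $r$ smallest distances, this variant has a constant-factor approximation \cite{deng}.
Charging only the largest of these $r$ distances makes it as hard as set cover.
We use the theorem of Dinur and Steurer \cite{ds}: for every $\epsilon>0$, it is NP-hard to approximate set cover within $(1-\epsilon)\ln n$, where $n$ is the size of the instance.

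\begin{theorem}\label{theorem:matroid}
There is a constant $\kappa>0$ such that, for every $p$, the matroid variant with $N$ points is NP-hard to approximate within $\kappa\ln N$.
This holds for partition matroids, with no opening costs, and when every client pays only for its $r$-th nearest open facility with a common $r$.
\end{theorem}
\begin{proof}
Take a set cover instance with universe $E$, in which every element belongs to some set, and put $r=|E|$.
For each set $A$, create a location with a client $j_A$ and $r$ facilities $(A,e)$, one for each $e\in E$.
Create one more location with $r$ facilities and no client.
Points at the same location are at distance 0, and all other pairs are at distance 1.
Every client has $\lambda_{j,r}=1$, and its other weights are zero.
For each $e\in E$, the facilities $(A,e)$ with $e\in A$ form a part of the partition matroid, whose capacity is one less than its cardinality.
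All other facilities are unconstrained.

Let $F$ be independent with $|F|\geq r$.
The client $j_A$ pays 0 if all $r$ facilities at its location are open, and it pays 1 otherwise.
For each $e$, some facility $(A,e)$ with $e\in A$ is closed.
The sets whose clients pay 1 therefore form a cover of cardinality $\cost(F)$.

Conversely, given a cover, choose for each $e$ a set $A$ of the cover that contains $e$, and close $(A,e)$.
Open all other facilities.
The resulting set is independent and includes the $r$ facilities at the extra location, and only clients of sets in the cover pay.
Thus the two optima are equal, and any solution yields a cover of the same cost.
Since $N$ is polynomial in the size of the set cover instance, the theorem follows.
\end{proof}

\end{document}
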